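# The vanishing aspect ratio limit of a fourth-order MEMS model: sharp rates, pull-in voltage and touchdown time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary model for an electrostatically actuated clamped beam with aspect ratio $\varepsilon$. Laurençot and Walker proved convergence to the model with $\varepsilon=0$, without a rate, on a short time interval and along subsequences of certain steady states. We prove convergence at the exact rate $\varepsilon^2$ on every compact part of the lifespan of the limit solution, for all data of finite energy. In the parabolic case the touchdown times converge. We classify the steady states of the limit model, prove convergence of steady states at the exact rate $\varepsilon^2$ without subsequences, and expand the pull-in voltage. We also prove that, for every $\varepsilon>0$, with or without inertia, all solutions touch down in finite time above the static pull-in voltage.

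## 1. Introduction

### 1.1. The model

Fix $\beta>0$ and $\tau,a,\gamma\ge0$, and let $I=(-1,1)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Let $V=H^2_0(I)$, with norm $\|v\|_V=\|v''\|$. For $M\ge1$ set
$$\mathcal O=\{v\in V:\min v>-1\},\qquad \mathcal O_M=\{v\in V:\|v\|_V\le M,\ 1+v\ge 1/M\}.$$
The letter $h$ always denotes one plus the deflection under consideration.

For $v\in\mathcal O$, let $\Omega=\{(x,y):x\in I,\ 0<y<h(x)\}$. The potential $\psi$ solves
$$\varepsilon^2\psi_{xx}+\psi_{yy}=0\ \text{ in }\Omega,\qquad \psi=y/h\ \text{ on }\partial\Omega .$$
For $\varepsilon=0$ it is $\psi=y/h$. With $e=\varepsilon^2\psi_x^2+\psi_y^2$, the electrostatic force and energy are
$$g_\varepsilon(v)(x)=e(x,h(x)),\qquad P_\varepsilon(v)=\int_\Omega e .$$
Thus $g_0(v)=h^{-2}$ and $P_0(v)=\int_I h^{-1}$. Writing $\Theta(v)=\tau+a\|v'\|^2$, the model is
$$\gamma^2u_{tt}+u_t+\beta u_{xxxx}-\Theta(u)u_{xx}=-\lambda g_\varepsilon(u),\qquad u(t)\in\mathcal O,\qquad (u,\gamma u_t)(0)=(u^0,\gamma u^1).\tag{1}$$

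A *steady state* is a pair $(u,\lambda)\in(\mathcal O\cap H^4)\times[0,\infty)$ solving the time-independent equation. The *pull-in value* $\lambda^*_\varepsilon$ is the supremum of $\lambda$ over all steady states.

### 1.2. Previous results

**The limit $\varepsilon\to0$.** To my knowledge, the best results for (1) are those of Laurençot and Walker [1].

- Solutions converge on some interval $[0,T]$, where $T$ is arbitrary only under smallness assumptions. For $\gamma>0$ the data lie in $H^{4+2\alpha}\times H^{2+2\alpha}$, with $\alpha>0$. For $\gamma=0$ they lie in $H^{2+2\alpha}$, and $a=0$.
- The constrained minimizers constructed in [4], which are steady states with $P_\varepsilon=\varrho$ for a given $\varrho>2$, converge along a subsequence.

No rate is obtained for the solutions. The force error is bounded in $H^\sigma$, $\sigma<1/2$, by $C\varepsilon^\theta$ with $\theta<1/3$. Convergence for the second-order model $\beta=0$ is proved in [6, 7], with better estimates for the potential under a $W^{2,q}$ bound, $q>2$.

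**Pull-in for $\varepsilon>0$.** It is proved in [2] that $\lambda_\varepsilon^*<\infty$ when $a=0$ and $\varepsilon$ is small. A finite-time singularity for large $\lambda$ is known when $\beta=\gamma=0$ [7, 8]. For $\beta>0$ this was left open in [2]; see also [5, §1.3] and the numerical study [11].

**The limit model.** For $\varepsilon=a=0$, the paper [3] constructs a global branch of steady states and proves touchdown above $\lambda_0^*$. If also $\tau=0$, Lin and Pan [9], extending Korman [10], determine all steady states. They list $\tau>0$ as open.

### 1.3. New results

Define
$$r_0(v)=\frac{2hh''-h'^2}{3h^2},\qquad B(v)=\frac13\int_I\frac{h'^2}{h},$$
so that $DB(v)\theta=-\langle r_0(v),\theta\rangle$. Corrections of this kind are known from formal expansions [12, 16].

**Theorem A (dynamics).** *Let $\lambda>0$, $u^0\in\mathcal O$ and $u^1\in L^2$. For each $\varepsilon\ge0$, problem (1) has a unique maximal mild solution $u_\varepsilon\in C([0,T_\varepsilon),\mathcal O)$ with $\gamma\partial_tu_\varepsilon\in C([0,T_\varepsilon),L^2)$. If $T_\varepsilon<\infty$, then $\min u_\varepsilon(t)\to-1$ as $t\to T_\varepsilon$.*

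*(i) Let $0<T<T_0$. Then $T_\varepsilon>T$ for small $\varepsilon$, and*
$$u_\varepsilon=u_0+\varepsilon^2w+o(\varepsilon^2)\quad\text{in the norm }\ \sup_{[0,T]}\big(\|\cdot\|_V+\gamma\|\partial_t\cdot\|\big).$$
*Here $w$ solves the limit equation linearized at $u_0$, with source $-\lambda r_0(u_0)$ and zero data. It does not vanish identically on $[0,T]$, so the rate is exact for all data.*

*(ii) If $\gamma=0$, then $T_\varepsilon\to T_0$ in $(0,\infty]$ as $\varepsilon\to0$.*

**Theorem B (steady states).**

*(i) For $\varepsilon=0$ and each $\varrho\ge2$ there is exactly one steady state $(U_0(\varrho),\Lambda_0(\varrho))$ with $P_0=\varrho$. It depends smoothly on $\varrho$, and there are no other steady states.*

*(ii) Let $\Pi\subset(2,\infty)$ be a compact interval. For small $\varepsilon$ and every $\varrho\in\Pi$ there is exactly one steady state $(U_\varepsilon(\varrho),\Lambda_\varepsilon(\varrho))$ with $P_\varepsilon=\varrho$. Uniformly on $\Pi$,*
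$$U_\varepsilon=U_0+\varepsilon^2U^{(1)}+o(\varepsilon^2)\ \text{ in }H^4,\qquad \Lambda_\varepsilon=\Lambda_0-\varepsilon^2\frac{d}{d\varrho}\big[\Lambda_0B(U_0)\big]+o(\varepsilon^2),$$
*where $U^{(1)}(\varrho)\neq0$ for every $\varrho$.*

In particular, the minimizers considered in [1, 4] are unique for small $\varepsilon$, and the whole family converges.

**Theorem C (pull-in).**

*(i) For every $\varepsilon\ge0$ we have $0<\lambda_\varepsilon^*<\infty$. If $\lambda>\lambda^*_\varepsilon$, every solution of (1) touches down in finite time.*

*(ii) As $\varepsilon\to0$,*
$$\lambda_\varepsilon^*=\lambda_0^*\big(1-k_*\varepsilon^2+o(\varepsilon^2)\big),\qquad k_*=\min\Big\{\tfrac{d}{d\varrho}B(U_0(\varrho)):\Lambda_0(\varrho)=\lambda_0^*\Big\}.$$

*(iii) If $a=0$, then $k_*>0$. In this case the limit model has exactly two, one or no steady states according as $0<\lambda<\lambda_0^*$, $\lambda=\lambda_0^*$ or $\lambda>\lambda_0^*$.*

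For $\gamma>0$, Theorem A gives $\liminf T_\varepsilon\ge T_0$. We do not claim convergence of $T_\varepsilon$ in that case.

The main new ingredients are a force inequality that holds arbitrarily close to touchdown (Lemma 2), divergence of the energy at touchdown (Proposition 4), and a sum-of-squares formula for the second variation (Lemma 8).

Throughout, $0\le\varepsilon\le\bar\varepsilon$, where $\bar\varepsilon$ is arbitrary and fixed. Constants $c,C>0$ may depend on $\bar\varepsilon,\beta,\tau,a,\gamma$, but not on $\varepsilon$.

## 2. Expansion of the force

We use the divergence-free fields
$$N=(\varepsilon^2\psi_x,\psi_y),\qquad S=(2\varepsilon^2\psi_x\psi_y,\ \psi_y^2-\varepsilon^2\psi_x^2).$$
On the top boundary $y=h(x)$ we have $\psi_x=-h'\psi_y$. Hence, on that boundary,
$$S\cdot(-h',1)=g_\varepsilon(v)=(1+\varepsilon^2h'^2)\psi_y^2,\qquad N\cdot(-h',1)=(1+\varepsilon^2h'^2)\psi_y=:\sigma.\tag{2}$$

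**Proposition 1.** *For $v\in\mathcal O$ we have $\psi\in H^2(\Omega)$ and $0\le\psi\le1$. Moreover:*

*(a) $g_\varepsilon=g_0+\varepsilon^2r_\varepsilon$, where $r_\varepsilon:\mathcal O\to L^2$ is smooth. This map and each of its derivatives are bounded on every $\mathcal O_M$, uniformly in $\varepsilon$.*

*(b) $r_\varepsilon\to r_0$ as $\varepsilon\to0$, uniformly on compact subsets of $\mathcal O$.*

*(c) For fixed $\varepsilon$, if $v_n\in\mathcal O_M$ and $v_n\rightharpoonup v$ in $V$, then $g_\varepsilon(v_n)\to g_\varepsilon(v)$ in $L^2$.*

*(d) For $\theta\in V$,*
$$-DP_\varepsilon(v)\theta=\langle g_\varepsilon(v),\theta\rangle=\int_\Omega S\cdot\nabla(y\theta/h).\tag{3}$$
*Also $P_\varepsilon=P_0+\varepsilon^2B_\varepsilon$, where $B_\varepsilon$ has the bounds in (a) and converges to $B$ as in (b).*

*Proof.* The case $\varepsilon=0$ is explicit, so let $\varepsilon>0$ and $v\in\mathcal O_M$. Constants in this proof depend on $M$.

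As in [1, 6, 7], use the variable $\eta=y/h$ on $R=I\times(0,1)$. Put $b=h'/h$ and $\mathsf D=\partial_x-\eta b\partial_\eta$. The differential operator becomes $L=\varepsilon^2\mathsf D^2+h^{-2}\partial_\eta^2$, where
$$\mathsf D^2w=w_{xx}-2\eta bw_{x\eta}+\eta^2b^2w_{\eta\eta}+\eta(b^2-b')w_\eta .$$
Equip $X=H^2(R)\cap H^1_0(R)$ with the norm
$$|w|_\varepsilon=\varepsilon^2\|w_{xx}\|+\varepsilon\|w_{x\eta}\|+\|w_{\eta\eta}\|.$$
By density of double sine polynomials, every $w\in X$ satisfies
$$\|w\|\le\|w_\eta\|\le\|w_{\eta\eta}\|,\qquad \int_Rw_{xx}w_{\eta\eta}=\|w_{x\eta}\|^2,\qquad \sup_x\int_0^1w_\eta^2\,d\eta\le2\|w_\eta\|\|w_{x\eta}\|.\tag{4}$$
The maps $v\mapsto b$ and $v\mapsto h^{-2}$ are smooth into $H^1(I)$, with bounded derivatives on $\mathcal O_M$. By (4), the map $v\mapsto L\in\mathcal L(X,L^2(R))$ is therefore smooth. It and all its derivatives are bounded on $\mathcal O_M$, uniformly in $\varepsilon$.

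*A uniform bound for $L^{-1}$.* Let $Lw=f$. Testing with $hw$ gives
$$\int_Rh\big(\varepsilon^2(\mathsf Dw)^2+h^{-2}w_\eta^2\big)=-\int_Rhfw,$$
so $\|w_\eta\|\le C\|f\|$. By (4), the function $f_1=f-\varepsilon^2\eta(b^2-b')w_\eta$ then satisfies
$$\|f_1\|\le\|f\|+C\|f\|^{1/2}|w|_\varepsilon^{1/2}.$$
Testing with $w_{\eta\eta}$ gives
$$\varepsilon^2\|w_{x\eta}-\eta bw_{\eta\eta}\|^2+\|w_{\eta\eta}/h\|^2=\int_Rf_1w_{\eta\eta}.$$
Hence $\varepsilon\|w_{x\eta}\|+\|w_{\eta\eta}\|\le C\|f_1\|$, and the equation gives the same bound for $\varepsilon^2\|w_{xx}\|$. Young's inequality yields
$$|w|_\varepsilon\le C\|Lw\|.\tag{5}$$
For $v=0$, the operator $L$ is invertible by sine series. The method of continuity along $sv$, $0\le s\le1$, shows that it is invertible for all $v\in\mathcal O_M$.

*Proof of (a).* Let $W=L^{-1}[\eta(b'-b^2)]$. Then $\psi=\eta+\varepsilon^2W(x,\eta)$, which lies in $H^2(\Omega)$ by (4). The maximum principle gives $0\le\psi\le1$. By (5), the map $v\mapsto W\in X$ and its derivatives are bounded on $\mathcal O_M$, uniformly in $\varepsilon$.

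For any $W\in X$, the trace $\omega=W_\eta(\cdot,1)=\int_0^1\eta W_{\eta\eta}\,d\eta$ satisfies
$$\|\omega\|\le|W|_\varepsilon,\qquad \varepsilon\|\omega\|_{L^4}\le C\varepsilon\big(\|W_{x\eta}\|+\|W_{\eta\eta}\|\big)\le C|W|_\varepsilon.\tag{6}$$
By (2), $g_\varepsilon=(h^{-2}+\varepsilon^2b^2)(1+\varepsilon^2\omega)^2$. Thus
$$r_\varepsilon=b^2+(h^{-2}+\varepsilon^2b^2)\big(2\omega+(\varepsilon\omega)^2\big),$$
and (a) follows from (6).

*Proof of (b).* Fix $v$. We claim that for every $f\in L^2(R)$,
$$\partial_\eta^2L^{-1}f\to h^2f\quad\text{and}\quad\varepsilon\,\partial_x\partial_\eta L^{-1}f\to0\quad\text{in }L^2(R).$$
If $f=h^{-2}z_{\eta\eta}$ with $z\in X$, then (5) gives $|L^{-1}f-z|_\varepsilon\le C\varepsilon^2\|\mathsf D^2z\|$, and the claim holds. Such $f$ are dense, so (5) gives the claim in general.

It follows that $\omega\to h^2(b'-b^2)/3$ in $L^2$ and $\varepsilon\omega\to0$ in $L^4$. Hence $r_\varepsilon(v)\to(2b'+b^2)/3=r_0(v)$. The uniform Lipschitz bound from (a) makes the convergence uniform on compact sets.

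*Proof of (c).* The functions $W_n$ are bounded in $X$. Along a subsequence they converge weakly in $X$ and strongly in $H^1$. Since $h_n\to h$ and $b_n\to b$ uniformly and $b_n'\rightharpoonup b'$ in $L^2$, the limit is $W$. Compactness of the trace map $H^1(R)\to L^4(I)$ gives (c).

*Proof of (d).* The identity $DP_\varepsilon=-g_\varepsilon$ is proved in [2] for smoother $v$. Here is a direct proof. With $\phi=\eta+\varepsilon^2W$,
$$P_\varepsilon(v)=\int_R\big(\varepsilon^2h(\mathsf D\phi)^2+\phi_\eta^2/h\big).$$
The variation of $\phi$ contributes nothing to the derivative, because $L\phi=0$ and the boundary values of $\phi$ are fixed. With $k=\theta/h$, the variations of $h$ and $b$ are $kh$ and $k'$. Therefore
$$DP_\varepsilon(v)\theta=\int_\Omega\big[k(\varepsilon^2\psi_x^2-\psi_y^2)-2\varepsilon^2yk'\psi_x\psi_y\big]=-\int_\Omega S\cdot\nabla(yk).$$
The divergence theorem and (2) give (3). Finally, $B_\varepsilon(v)=-\int_0^1\langle r_\varepsilon(sv),v\rangle\,ds$, which gives the remaining claims. ∎

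Since $\psi\in H^2(\Omega)$, all vector fields to which we apply the divergence theorem belong to $W^{1,1}(\Omega)$.

## 3. Estimates up to touchdown

The mechanical and total energies are
$$E(v)=\frac\beta2\|v''\|^2+\frac\tau2\|v'\|^2+\frac a4\|v'\|^4,\qquad \mathcal E_\varepsilon=E-\lambda P_\varepsilon .$$
The constants in the next lemma do not depend on $v$.

**Lemma 2.** *Let $v\in\mathcal O$, $K=\|v''\|$ and $m=\min h$. Then*
$$\int_I\frac1h\le P_\varepsilon(v)\le C\big(m^{-1}+(1+K)^{2/3}\big),\tag{7}$$
$$-\langle g_\varepsilon(v),v\rangle\ge cP_\varepsilon(v)^2-C(1+K)^{4/3}.\tag{8}$$
*Each sublevel set of $E+P_\varepsilon$ is contained in some $\mathcal O_M$.*

*Proof.* The lower bound in (7) follows from $\int_0^h\psi_y\,dy=1$ and the Cauchy–Schwarz inequality. At a minimum point $x_0$ we have $h'(x_0)=0$, so $h\le m+K|x-x_0|^{3/2}$. Thus
$$P_\varepsilon(v)\ge\int_0^1\frac{ds}{m+Ks^{3/2}}.$$
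The right side diverges as $m\to0$ with $K$ bounded. This proves the statement on sublevel sets.

Let $\delta=(1+K)^{-2/3}$ and $\chi(x)=\min\{1,(1-|x|)/\delta\}$. Where $\chi<1$, the clamped conditions give $|v|\le\frac23K\delta^{3/2}\le\frac23$ and $|v'|\le K\delta^{1/2}\le1/\delta$.

Suppose that $\zeta\in H^1(\Omega)$ takes values in $[0,1]$, vanishes on the bottom, and equals $1$ on the top. Dirichlet's principle, with the competitor $\chi\zeta+(1-\chi)y/h$, gives
$$P_\varepsilon(v)\le3\int_\Omega\chi^2(\varepsilon^2\zeta_x^2+\zeta_y^2)+C/\delta.\tag{9}$$
The choice $\zeta=\min\{1,y/m\}$ completes the proof of (7).

Put $p=\psi_y(\cdot,0)$. The divergence theorem for $\chi^2(1-\psi)N$ gives
$$\int_\Omega\chi^2e=\int_I\chi^2p+2\varepsilon^2\int_\Omega\chi\chi'(1-\psi)\psi_x\le\|p\|_{L^1}+\frac12\int_\Omega\chi^2e+C/\delta .$$
Taking $\zeta=\psi$ in (9), we obtain
$$P_\varepsilon(v)\le C\big(\|p-1\|+1/\delta\big).\tag{10}$$

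Now consider the field $(1-y)S-2(1-\psi)N$. Its divergence is $\psi_y^2+3\varepsilon^2\psi_x^2\ge0$. Its normal component vanishes on $x=\pm1$, where $\psi=y$ and $\psi_y=1$. Its outward flux is $-\langle g_\varepsilon(v),v\rangle$ through the top and $-\int_I(p^2-2p)$ through the bottom. Hence
$$-\langle g_\varepsilon(v),v\rangle\ge\|p-1\|^2-2 .$$
Together with (10), this proves (8). ∎

Fix $\lambda>0$. Since $DE(v)v\le4E(v)$, formulas (3) and (8) give
$$6\mathcal E_\varepsilon-D\mathcal E_\varepsilon(v)v-E-P_\varepsilon\ \ge\ E-C\lambda(1+K)^{4/3}+c\lambda P_\varepsilon^2-(6\lambda+1)P_\varepsilon .$$
The right side is bounded below, because $E\ge\beta K^2/2$. So there is a constant $c_*=c_*(\lambda)$, independent of $\varepsilon$, such that
$$-D\mathcal E_\varepsilon(v)v\ge-6\big(\mathcal E_\varepsilon(v)+c_*\big)+E(v)+P_\varepsilon(v)\qquad\text{for all }v\in\mathcal O.\tag{11}$$

## 4. Well-posedness and proof of Theorem A(i)

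The operator $A=\beta\partial_x^4-\tau\partial_x^2$, with domain $H^4\cap V$, is positive and self-adjoint, and its form domain is $V$. Put $F_\varepsilon(v)=a\|v'\|^2v''-\lambda g_\varepsilon(v)$. A mild solution of (1) is a solution of
$$u(t)=u_{\rm lin}(t)+\int_0^t\mathcal K(t-s)F_\varepsilon(u(s))\,ds .$$
Here $u_{\rm lin}$ solves $\gamma^2u_{tt}+u_t+Au=0$ with the given data, and $\mathcal K$ is the Duhamel kernel of that equation. By the spectral theorem, on bounded time intervals,
$$\|\mathcal K(t)f\|_V+\gamma\|\mathcal K'(t)f\|\le Ct^{-1/2}\|f\|.\tag{12}$$

By Proposition 1, $F_\varepsilon:\mathcal O_M\to L^2$ is bounded and Lipschitz. Suppose $u^0\in\mathcal O_M$ and $\gamma\|u^1\|\le M$. The linear energy identity bounds $u_{\rm lin}$ in $V$ and gives $\|u_{\rm lin}(t)-u^0\|\le C_Mt^{1/2}$. By interpolation, $u_{\rm lin}(t)\to u^0$ in $L^\infty$ as $t\to0$, uniformly over such data. The contraction principle now gives:

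**(L)** *For each $M$ there are $M'$ and $t_M>0$ such that all these data have a unique solution on $[0,t_M]$, with values in $\mathcal O_{M'}$.*

Let $u$ be the maximal solution. It belongs to $H^1(0,T;L^2)$ for $T<T_\varepsilon$, and it satisfies the linear energy identity with source $F_\varepsilon(u)$. The map $F_\varepsilon:\mathcal O\to L^2$ is continuous and is the $L^2$-gradient of $\lambda P_\varepsilon-\frac a4\|v'\|^4$. The chain rule therefore holds along $u$, as one sees by mollifying in time. Consequently
$$J:=-\frac{\gamma^2}2\|u_t\|^2-\mathcal E_\varepsilon(u)-c_*\qquad\text{satisfies}\qquad J'=\|u_t\|^2.\tag{13}$$

If $E+P_\varepsilon$ is bounded along a sequence of times, then so is $\gamma\|u_t\|$, by (13). Lemma 2 and (L) thus show that
$$T_\varepsilon<\infty\quad\Longrightarrow\quad (E+P_\varepsilon)(u(t))\to\infty\ \text{ as }t\to T_\varepsilon.\tag{14}$$
By (13) we have $E\le C+\lambda P_\varepsilon$ along the solution. By (7), a positive lower bound on $\min h$ therefore bounds $E+P_\varepsilon$. Hence $T_\varepsilon<\infty$ implies $\min h(t)\to0$.

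*Proof of Theorem A(i).* The compact set $u_0([0,T])$ has a neighbourhood of some radius $d_0>0$ contained in some $\mathcal O_M$. Let $d=u_\varepsilon-u_0$. As long as $t\le T$ and $\|d\|_V\le d_0$, Proposition 1(a) and (12) give
$$\|d(t)\|_V+\gamma\|d_t(t)\|\le C\int_0^t(t-s)^{-1/2}\big(\|d(s)\|_V+\varepsilon^2\big)\,ds .$$
The singular Gronwall inequality bounds the left side by $C\varepsilon^2$. For small $\varepsilon$, continuation gives $T_\varepsilon>T$ and the same bound on $[0,T]$.

By Proposition 1(a) and (b),
$$F_\varepsilon(u_\varepsilon)-F_0(u_0)=DF_0(u_0)d-\lambda\varepsilon^2r_0(u_0)+o(\varepsilon^2)\quad\text{in }C([0,T],L^2).$$
Let $w$ be the mild solution, with zero data, of
$$\gamma^2w_{tt}+w_t+Aw=DF_0(u_0)w-\lambda r_0(u_0).$$
Gronwall's inequality for $d-\varepsilon^2w$ gives the expansion.

If $w\equiv0$ on $[0,T]$, then $r_0(u_0)=\frac43h^{-1/2}(h^{1/2})_{xx}$ vanishes there. The boundary conditions then force $u_0\equiv0$, which is not a solution because $\lambda>0$. ∎

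The potentials converge too. By (4) and (5), the function $\psi-y/(1+u_0)$ and its first two $y$-derivatives are $O(\varepsilon^2)$ in $L^2(\Omega)$, uniformly on $[0,T]$.

## 5. Touchdown

Let $u$ be a maximal solution and $Y=\|u\|^2$. Testing (1) with $u$ and using (11) gives
$$(\gamma^2Y'+Y)'=2\gamma^2\|u_t\|^2-2D\mathcal E_\varepsilon(u)u\ \ge\ 8\gamma^2\|u_t\|^2+12J+2(E+P_\varepsilon)(u).\tag{15}$$
For $s<t$, identity (13) also gives
$$\|u(t)\|\le\|u(s)\|+(t-s)^{1/2}\big(J(t)-J(s)\big)^{1/2}.\tag{16}$$

**Lemma 3.** *If $J(t_1)>0$ for some $t_1$, then $T_\varepsilon<\infty$. If in addition $\gamma=0$, then $T_\varepsilon\le t_1+Y(t_1)/(2J(t_1))$.*

*Proof.* We use Levine's concavity method [13]. We may take $t_1=0$. Let $j=2J(0)$, $s>0$ and $T<T_\varepsilon$. On $[0,T]$ define
$$G=\gamma^2Y+\int_0^tY+(T-t)Y(0)+j(t+s)^2,\qquad Z=\gamma^2\|u_t\|^2+\int_0^t\|u_t\|^2+j .$$
Then
$$G'=2\gamma^2\langle u,u_t\rangle+2\int_0^t\langle u,u_t\rangle+2j(t+s),$$
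so $G'^2\le4GZ$ by Cauchy–Schwarz. By (13) and (15), $G''\ge8Z$. Hence $1/G$ is positive and concave, which forces $TG'(0)<G(0)$. This reads
$$T\big(\gamma^2Y'(0)+2js-Y(0)\big)<\gamma^2Y(0)+js^2 .$$
A large value of $s$ gives a bound on $T$. When $\gamma=0$, let $s\downarrow Y(0)/j$. ∎

### 5.1. Touchdown above the pull-in value

We show that if (1) has a global solution, then it has a steady state with the same $\lambda$. This proves the second assertion of Theorem C(i).

Let $T_\varepsilon=\infty$. By Lemma 3, $J\le0$. Thus $\int_0^\infty\|u_t\|^2<\infty$, and (16) gives $Y(t)=o(t)$.

If $(E+P_\varepsilon)(u(t))\to\infty$, two integrations of (15) give $\gamma^2Y(t)+\int_0^tY\ge t^2$ for large $t$. This contradicts $Y(t)=o(t)$. So $E+P_\varepsilon$ is bounded along some sequence $t_n\to\infty$.

By Lemma 2, (13) and (L), there are $M$ and $\delta>0$ with $u(t_n+s)\in\mathcal O_M$ for all $n$ and all $s\in[0,\delta]$. Pass to a subsequence with $u(t_n)\rightharpoonup v$ in $V$. By (16), $u(t_n+s)\rightharpoonup v$ in $V$ for every $s\in[0,\delta]$.

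Test (1) with $\varphi(t-t_n)\theta(x)$, where $\theta\in V$, $\varphi\in C_c^\infty(0,\delta)$ and $\int\varphi=1$, and move the time derivatives onto $\varphi$. Proposition 1(c) and dominated convergence give $D\mathcal E_\varepsilon(v)\theta=0$. Since $g_\varepsilon(v)\in L^2$, we have $v\in H^4$. So $(v,\lambda)$ is a steady state. ∎

### 5.2. Convergence of touchdown times

For semilinear heat equations, continuity of the blow-up time can be deduced from divergence of the energy; see [14]. We follow that strategy.

**Proposition 4.** *If $\gamma=\varepsilon=0$ and $T_0<\infty$, then $J(t)\to\infty$ as $t\to T_0$.*

*Proof.* Suppose instead that the nondecreasing function $J$ is bounded. Then $u_t\in L^2((0,T_0)\times I)$ and $Y$ is bounded. Integrating (15) gives $\int_0^{T_0}E(u)\,dt<\infty$. Hence $\Theta(t):=\Theta(u(t))$ belongs to $L^2(0,T_0)$.

Extend $h$ by $1$ outside $I$, so that $h(t)\in H^2_{\rm loc}(\mathbb R)$. Let $\mathcal M$ be the centred Hardy–Littlewood maximal operator in $x$.

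**Claim.** For each $\ell>0$ there is $\delta>0$ such that, for all $t<T_0$ and $x\in I$,
$$h(t,x)<\delta\quad\Longrightarrow\quad\mathcal M(h_{xx}(t))(x)\ge\ell\,h(t,x)^{-1/2}.$$

Suppose the claim fails along points $(t_n,x_n)$ with $m_n=h(t_n,x_n)\to0$. Then $t_n\to T_0$. For large $n$ define
$$H_n(s,z)=m_n^{-1}h(t_n+m_n^3s,\ x_n+m_n^{3/4}z),\qquad s\in[-1,0],\ z\in\mathbb R .$$
Then $H_n>0$, $H_n(0,0)=1$, and
$$\int_{-r}^r|\partial_z^2H_n(0,z)|\,dz\le2\ell r\qquad\text{for all }r>0 .$$
Positivity at $z=\pm1$ gives $|\partial_zH_n(0,0)|\le1+\ell$. Thus $|\partial_zH_n(0,z)|\le1+\ell+2\ell|z|$. Along a subsequence, $H_n(0,\cdot)$ converges locally uniformly to a continuous function $H\ge0$.

Outside the rescaled copy of $I$ we have $H_n=1/m_n\to\infty$. So these copies of $I$ exhaust $\mathbb R$. Furthermore,
$$\iint|\partial_sH_n|^2\,dz\,ds\le m_n^{1/4}\int_0^{T_0}\|u_t\|^2\,dt\to0 .$$
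Hence $H_n\to H$ in $C([-1,0],L^2_{\rm loc})$, and almost everywhere along a further subsequence.

On the rescaled interval,
$$\partial_sH_n+\beta\partial_z^4H_n-\Theta_n(s)\partial_z^2H_n=-\lambda H_n^{-2},\qquad\Theta_n(s)=m_n^{3/2}\Theta(t_n+m_n^3s).$$
By Cauchy–Schwarz, $\int_{-1}^0\Theta_n\le\|\Theta\|_{L^2(t_n-m_n^3,t_n)}\to0$. Test with $0\le\varphi\in C_c^\infty(\mathbb R)$, integrate in $s$, and apply Fatou's lemma. This gives
$$\beta\int H\varphi''''\le-\lambda\int\varphi H^{-2}.$$
So $H''''$ is a nonzero, nonpositive distribution, and $H''$ is a nonconstant concave function on $\mathbb R$. Such a function tends to $-\infty$ in at least one direction. Then $H$ does too, contradicting $H\ge0$. The claim is proved.

The claim and the $L^2$ maximal inequality give
$$P_0(u(t))=\int_I\frac1h\le\frac2\delta+\frac1{\ell^2}\|\mathcal M(h_{xx})\|^2\le\frac2\delta+\frac C{\ell^2}\|u_{xx}\|^2 .$$
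For large $\ell$ this yields $\lambda P_0\le C+E/2$ on $[0,T_0)$. Since $E-\lambda P_0$ is nonincreasing, both $E$ and $P_0$ are bounded. This contradicts (14). ∎

*Proof of Theorem A(ii).* Part (i) gives $\liminf T_\varepsilon\ge T_0$, so we may assume $T_0<\infty$. Write $Y_\varepsilon$ and $J_\varepsilon$ for the quantities associated with $u_\varepsilon$.

Fix $t<T_0$ with $J_0(t)>0$. The constant $c_*$ does not depend on $\varepsilon$, so part (i) and Proposition 1(d) give $Y_\varepsilon(t)\to Y_0(t)$ and $J_\varepsilon(t)\to J_0(t)$. By Lemma 3,
$$\limsup_{\varepsilon\to0}T_\varepsilon\le t+\frac{Y_0(t)}{2J_0(t)} .$$
Proposition 4 and (16) give $\limsup_{t\to T_0}Y_0(t)/J_0(t)\le T_0-s$ for every $s<T_0$. So this ratio tends to zero, and letting $t\to T_0$ finishes the proof. ∎

## 6. A priori bounds for all steady states

The first lemma is a form of the classical sign-preserving property of the clamped beam; compare [3, 10].

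**Lemma 5.** *Let $z\in H^4\cap V$ satisfy $\beta z''''-\Theta z''\le0$ for a constant $\Theta\ge0$. Then $z$ is first nonincreasing and then nondecreasing. In particular $z\le0$, and $xz'\ge0$ if $z$ is even.*

*Proof.* The function $z''$ is concave on each component of $\{z''<0\}$. So no such component lies between two zeros of $z''$. Hence $\{z''\ge0\}$ is an interval, and it is nonempty because $\int z''=0$. Thus $z'$ decreases from $0$, then is nondecreasing, then decreases to $0$. It is therefore first nonpositive and then nonnegative. ∎

**Lemma 6.** *Every steady state $(u,\lambda)$ satisfies $u\le0$. With $m=\min h\le1$, it also satisfies*
$$\lambda\le Cm,\qquad cm^{-1/2}\le P_\varepsilon(u)\le C/m,\qquad\|u''\|\le C/m .$$

*Proof.* If $\lambda=0$, then $u=0$. Let $\lambda>0$ and $\Theta=\Theta(u)$. Lemma 5 gives $-1<u\le0$ and $\|u'\|_{L^1}\le2$.

*Step 1: slope and curvature.* The function $f=\beta u''-\Theta u$ is concave. Fix smooth probability densities compactly supported in $(-1,-\frac12)$, $(-\frac12,\frac12)$ and $(\frac12,1)$. Since $|u|\le1$, the averages of $f$ and $f'$ against them are bounded in absolute value by $C(1+\Theta)$.

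As $f'$ is nonincreasing, $f'\le C(1+\Theta)$ on $[-\frac12,1]$ and $f'\ge-C(1+\Theta)$ on $[-1,\frac12]$. Also $f\le C(1+\Theta)$ at some point of $[-\frac12,\frac12]$. Therefore
$$u''\le f/\beta\le\kappa:=C(1+\Theta)\quad\text{on }I .$$
Extend $u$ by zero. Then $-1\le u(x+s)\le su'(x)+\kappa s^2/2$ for all $s$, so $u'^2\le2\kappa$. Hence
$$\Theta\le\tau+2a\|u'\|_\infty\le\tau+C(1+\Theta)^{1/2}.$$
We conclude that
$$\Theta\le C,\qquad|u'|\le C,\qquad u''\le C.\tag{17}$$

Let $\chi=1-x^2$, and let $x_0$ be a minimum point of $h$. By (17), $h\le m+C(x-x_0)^2$, and $1-|x_0|\ge c$ if $m\le\frac12$. Together with $h\le1$, this gives
$$\int_I\chi/h\ge\max\{4/3,\ cm^{-1/2}\}.\tag{18}$$
The lower bound on $P_\varepsilon$ follows from (7) and (18). The competitor $y/h$ gives $P_\varepsilon\le C/m$. Since $|S|\le Ce$ and $|\nabla(yu/h)|\le C/m$, formula (3) gives
$$\beta\|u''\|^2\le-\lambda\langle g_\varepsilon(u),u\rangle\le C\lambda/m^2 .$$
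It remains to prove $\lambda\le Cm$.

*Step 2: the bound on $\lambda$.* Testing the equation with $\chi^2\in V$ and moving all derivatives onto $\chi^2$ gives $\lambda\int\chi^2g_\varepsilon(u)\le C$. By (2) and (17), $\sigma^2\le Cg_\varepsilon(u)$. Hence
$$\int_I\chi\sigma\le C\lambda^{-1/2}.\tag{19}$$

For a lower bound we use a power of $\psi$ as a multiplier, an idea from [7]. For an integer $k\ge1$, the divergence theorem for $\chi\psi^kN$ gives
$$\int_I\chi\sigma=k\int_\Omega\chi\psi^{k-1}e+\frac{\varepsilon^2}{k+1}\int_\Omega\chi'\,\partial_x(\psi^{k+1}-1).$$
By Cauchy–Schwarz in $y$, applied to $\partial_y\psi^{(k+1)/2}$, the first term is at least $\frac{4k}{(k+1)^2}\int_I\chi/h$. Integrating by parts and using $|\Omega|\le2$,
$$\int_\Omega\chi'\,\partial_x(\psi^{k+1}-1)=2\int_\Omega\psi^{k+1}-2|\Omega|+4-\frac4{k+2}\ge-\frac4{k+1}.$$
Fix $k\ge3\bar\varepsilon^2/2$. Then (18) gives
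$$\int_I\chi\sigma\ge\frac{2k}{(k+1)^2}\int_I\frac\chi h\ge cm^{-1/2}.$$
Comparison with (19) yields $\lambda\le Cm$. ∎

Since $\bar\varepsilon$ is arbitrary, $\lambda_\varepsilon^*<\infty$ for every $\varepsilon$. The implicit function theorem at $(u,\lambda)=(0,0)$ gives $\lambda^*_\varepsilon>0$. This completes the proof of Theorem C(i).

**Corollary 7.** *Let $(u_n,\lambda_n)$ be steady states for aspect ratios $\varepsilon_n\to0$, where $\varepsilon_n=0$ is allowed. Suppose that $\inf\lambda_n>0$ or $\sup P_{\varepsilon_n}(u_n)<\infty$. Then a subsequence converges in $H^4\times\mathbb R$ to a steady state $(u,\lambda)$ of the limit model, and $P_{\varepsilon_n}(u_n)\to P_0(u)$ along it.*

*Proof.* By Lemma 6, the $u_n$ lie in a single $\mathcal O_M$. The equation and Proposition 1(a) bound them in $H^4$. So a subsequence of $(u_n,\lambda_n)$ converges in $V\times\mathbb R$. Along it, $g_{\varepsilon_n}(u_n)$ converges in $L^2$, and the equation gives convergence in $H^4$. The last assertion follows from Proposition 1(d). ∎

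## 7. The curve of steady states

**Lemma 8.** *Let $(u,\lambda)$ be a steady state for $\varepsilon=0$, and let $\Theta=\Theta(u)$. Then $u$ is even, and*
$$Q(w):=\int_I\big(\beta w''^2+\Theta w'^2-2\lambda h^{-3}w^2\big)>0$$
*for every nonzero $w\in H^4\cap V$ with $\int_Iwh^{-2}=0$.*

*Proof.* The case $\lambda=0$ is trivial, so let $\lambda>0$. The function $h$ is smooth and solves $\beta h''''-\Theta h''=-\lambda h^{-2}$.

*Step 1: symmetry* (compare [10]). The quantity
$$\beta\big(h'h'''-\tfrac12h''^2\big)-\tfrac12\Theta h'^2-\lambda/h$$
is constant. Also $h''(\pm1)\le0$, since $u\le0$. Hence $h''(1)=h''(-1)$.

The difference $d(x)=h(x)-h(-x)$ solves $\beta d''''=\Theta d''+q(x)d$ for some continuous $q>0$, and $d=d'=d''=0$ at $x=-1$. If $d'''(-1)\ne0$, then $d,d',d'',d'''$ all keep the sign of $d'''(-1)$ on $(-1,1]$. This contradicts $d(0)=0$. So $d'''(-1)=0$ and $d\equiv0$.

*Step 2: $h'h'''\le0$.* By Lemma 5, $h'\ge0$ on $[0,1]$. There the function $k=h'''$ satisfies
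$$\beta k''-\Theta k=2\lambda h'h^{-3}\ge0,\qquad k(0)=0,\qquad\beta k(1)=-\lambda\int_0^1h^{-2}<0 .$$
The maximum principle gives $k\le0$ on $[0,1]$. By symmetry, $h'h'''\le0$ on $I$.

*Step 3: a sum of squares.* Put $\xi(x)=h(x)\int_{-1}^xwh^{-2}$. This is the infinitesimal displacement that transports the density $1/h$. The substitution is suggested by displacement convexity; compare [15]. We have
$$w=h\xi'-h'\xi,\qquad w'=h\xi''-h''\xi .$$
The constraint and the boundary conditions on $w$ give $\xi=\xi'=\xi''=0$ at $\pm1$. We claim that
$$Q(w)=\int_I\Big[\beta(w''+h'''\xi)^2+\Theta\big((h\xi')'\big)^2+\Big(\frac\lambda h-\beta h'h'''\Big)\xi'^2\Big].\tag{20}$$
By Step 2, this formula proves the lemma.

To verify it, define the linear functional
$$\mathcal T(f)=\int_I\big[(hf''+2h'f')\xi^2-3hf\xi'^2\big].$$
Expand the squares and integrate by parts, using $\int2f\xi\xi''=\int(f''\xi^2-2f\xi'^2)$. This gives
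$$\begin{aligned}
\int\big[w''^2-(w''+h'''\xi)^2\big]&=\int\big[-2h'''\xi(h\xi'')'+2h''h'''\xi\xi'+h'''^2\xi^2\big]\\
&=\mathcal T(h'''')-\int h'h'''\xi'^2,\\
\int\big[w'^2-((h\xi')')^2\big]&=\int\big[-2hh''\xi\xi''+h''^2\xi^2-2hh'\xi'\xi''-h'^2\xi'^2\big]\\
&=-\mathcal T(h''),\\
\int\frac{w^2}{h^3}&=\int\Big[\frac{\xi'^2}h+\Big(\frac{h''}{h^2}-\frac{h'^2}{h^3}\Big)\xi^2\Big].
\end{aligned}$$
By the equation for $h$ and the third identity,
$$\beta\mathcal T(h'''')-\Theta\mathcal T(h'')=\mathcal T(-\lambda h^{-2})=2\lambda\int\frac{w^2}{h^3}+\lambda\int\frac{\xi'^2}h .$$
Adding $\beta$ times the first identity to $\Theta$ times the second now gives (20). ∎

### Proof of Theorem B

Define $\mathcal G_\varepsilon:(\mathcal O\cap H^4)\times\mathbb R\to L^2\times\mathbb R$ by
$$\mathcal G_\varepsilon(u,\lambda)=\big(\beta u''''-\Theta(u)u''+\lambda g_\varepsilon(u),\ P_\varepsilon(u)\big).$$
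By Proposition 1, $\mathcal G_\varepsilon=\mathcal G_0+\varepsilon^2(\lambda r_\varepsilon,B_\varepsilon)$. At a steady state of the limit model,
$$D\mathcal G_0(w,\mu)=\big(\mathcal Lw+\mu h^{-2},\ -\langle h^{-2},w\rangle\big),$$
where $\mathcal L$ is the symmetric operator
$$\mathcal Lw=\beta w''''-\Theta w''-2a\langle u',w'\rangle u''-2\lambda h^{-3}w .$$
If $(w,\mu)$ lies in the kernel, then $\int wh^{-2}=0$ and $Q(w)+2a\langle u',w'\rangle^2=0$. Lemma 8 gives $w=0$, and then $\mu=0$. Since $D\mathcal G_0$ is a compact perturbation of the isomorphism $(w,\mu)\mapsto(\beta w'''',\mu)$, it is invertible.

*(i)* Let $\mathcal S$ be the set of steady states for $\varepsilon=0$. Since $u\le0$, the function $P_0$ maps $\mathcal S$ into $[2,\infty)$, and its fibre over $2$ is $\{(0,0)\}$. This map is proper by Corollary 7.

It is also a local homeomorphism, by the inverse function theorem for $\mathcal G_0$. At the endpoint $(0,0)$ we must check that $\varrho>2$ corresponds to $\lambda>0$. The tangent $(w,\mu)$ of the local curve there satisfies $Aw=-\mu$ and $\int w=-1$. So $\mu=\langle Aw,w\rangle>0$, as required.

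The number of points in a fibre is therefore finite and locally constant on $[2,\infty)$. Hence it equals one. Smoothness follows from the inverse function theorem.

*(ii)* Write $z_0(\varrho)=(U_0(\varrho),\Lambda_0(\varrho))$, and consider the map
$$z\mapsto z-D\mathcal G_0(z_0(\varrho))^{-1}\big(\mathcal G_\varepsilon(z)-(0,\varrho)\big).$$
By Proposition 1, for small $\varepsilon$ it is $\frac12$-Lipschitz on a ball about $z_0(\varrho)$ whose radius is independent of $\varepsilon$ and of $\varrho\in\Pi$. It moves the centre by $O(\varepsilon^2)$. So it has a unique fixed point in the ball, at distance $O(\varepsilon^2)$ from $z_0(\varrho)$.

By Corollary 7 and part (i), for small $\varepsilon$ every steady state with $P_\varepsilon=\varrho\in\Pi$ lies in this ball. This proves existence and uniqueness.

Taylor's formula and Proposition 1(b), (d) give an expansion, uniform on $\Pi$, whose $\varepsilon^2$-coefficient $(U^{(1)},\Lambda^{(1)})$ solves
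$$\mathcal LU^{(1)}+\Lambda^{(1)}h^{-2}=-\Lambda_0r_0(U_0),\qquad\langle h^{-2},U^{(1)}\rangle=B(U_0).\tag{21}$$
Since $B(U_0)>0$, we have $U^{(1)}\neq0$.

Let a dot denote $d/d\varrho$. Differentiating $\mathcal G_0(z_0(\varrho))=(0,\varrho)$ gives
$$\mathcal L\dot U_0+\dot\Lambda_0h^{-2}=0,\qquad\langle h^{-2},\dot U_0\rangle=-1.\tag{22}$$
Pair the first equation of (21) with $\dot U_0$, and use (22) and $DB=-r_0$. This yields
$$\Lambda^{(1)}=-\dot\Lambda_0B(U_0)-\Lambda_0\frac d{d\varrho}B(U_0),$$
which is the stated formula. ∎

### Proof of Theorem C(ii)

We have $\Lambda_0(2)=0$, and Lemma 6 gives $\Lambda_0(\varrho)\le C/\varrho$. So $\Lambda_0$ attains its maximum $\lambda_0^*$ on a nonempty compact set $\Sigma\subset(2,\infty)$. Choose a compact interval $\Pi\subset(2,\infty)$ whose interior contains $\{\Lambda_0\ge\lambda_0^*/2\}$.

For small $\varepsilon$, Theorem B gives $\lambda_\varepsilon^*>\lambda_0^*/2$. By Corollary 7, again for small $\varepsilon$, all steady states with $\lambda\ge\lambda_0^*/2$ have $P_\varepsilon\in\Pi$. Therefore
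$$\lambda_\varepsilon^*=\sup_\Pi\Lambda_\varepsilon=\max_\Pi\big(\Lambda_0+\varepsilon^2\Lambda^{(1)}\big)+o(\varepsilon^2)=\lambda_0^*+\varepsilon^2\max_\Sigma\Lambda^{(1)}+o(\varepsilon^2).$$
The last equality holds because $\Lambda^{(1)}$ is continuous and maximizers of $\Lambda_0+\varepsilon^2\Lambda^{(1)}$ accumulate only on $\Sigma$. Since $\dot\Lambda_0=0$ on $\Sigma$, this is the stated expansion. ∎

### Proof of Theorem C(iii)

Let $a=0$, so that $\mathcal L=A-q$ with $q=2\Lambda_0h^{-3}$. Consider any $\varrho>2$ with $\dot\Lambda_0(\varrho)=0$, and put $\phi=\dot U_0(\varrho)$. By (22), $\mathcal L\phi=0$ and $\langle h^{-2},\phi\rangle=-1$.

Every element of $H^4\cap V$ is a multiple of $\phi$ plus a function orthogonal to $h^{-2}$. Lemma 8 therefore shows that $Q\ge0$, with equality only on $\mathbb R\phi$.

Let $z=A^{-1}(q|\phi|)$. Lemma 5, applied to $\pm\phi-z$, gives $z\ge|\phi|$. Thus
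$$Q(z)=\int q(|\phi|-z)z\le0 .$$
So $z$ is a nonzero multiple of $\phi$, and the normalization gives $\phi\le0$. Then $A\phi=q\phi\le0$. Since $\phi$ is even, Lemma 5 gives $h'\phi'\ge0$. Consequently
$$\frac d{d\varrho}B(U_0)=\frac13\int_I\Big(\frac{2h'\phi'}h-\frac{h'^2\phi}{h^2}\Big)>0 .$$
The inequality is strict because $\phi\not\equiv0$ and $h$ is analytic and nonconstant. Hence $k_*>0$.

Finally, differentiate the first equation of (22) in $\varrho$ and pair it with $\phi$. At the critical point this gives
$$\ddot\Lambda_0=6\Lambda_0\int_Ih^{-4}\phi^3<0 .$$
Every critical point of $\Lambda_0$ is thus a strict local maximum, so there is exactly one. The function $\Lambda_0$ increases strictly from $0$ to $\lambda_0^*$ and then decreases strictly to $0$. The count of steady states follows from Theorem B(i). ∎
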